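\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Last-Iterate Convergence by Self-Comparison in\\ Regularized Extensive-Form Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Ozdaglar, Yu and Zhang proved that regularized dilated optimistic mirror descent (\texttt{Reg-DOMD}), run with a shrinking regularization weight, outputs a last iterate whose duality gap and distance to the set of Nash equilibria are both $\tilde O(1/T)$ in every two-player zero-sum extensive-form game. In this paper we give a shorter, self-contained proof. We measure regret against a weighted average of the algorithm's own iterates. This regret is never negative, which forces the last iterate to be exponentially close to the average, and the theorem reduces to a statement about averages. The equilibrium of the regularized game, on which earlier proofs are built, is not needed. We also derive the best-, last- and average-iterate guarantees of regularized counterfactual regret minimization (\texttt{Reg-CFR}) from a single inequality.
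\end{abstract}

\section{Introduction}

Extensive-form games (EFGs) describe sequential play under imperfect information. In the two-player zero-sum case, a Nash equilibrium (NE) is usually computed by running regret minimizers against each other and averaging their strategies \citep{cfr}. The analysis of the average is short, because its duality gap is at most the average regret.

Guarantees for the \emph{last} iterate have been harder to obtain. For dilated optimistic mirror descent, the rates of \citet{lee} assume a unique NE. \citet{liu} removed this assumption by regularizing the payoff and repeatedly halving the regularization weight. Their main theorem \citep[Theorem 4.2]{liu} bounds both the duality gap of the output and its distance to the NE set by $\tilde O(1/T)$. The proof shows linear convergence to the equilibrium of the regularized game, estimates the bias of that equilibrium, and imports an error bound from \citet{wei}.

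In this paper we show that the short argument for averages already suffices, because the last iterate of \texttt{Reg-DOMD} stays close to an average that the algorithm never computes.

\paragraph{Contributions.}
(i) We prove the main theorem of \citet{liu} for the same algorithm and regularizers, with stepsizes up to $1/(2P)$ in place of $1/(8P)$, where $P$ is the dimension of the game (Theorem~\ref{thm:main}). The proof uses one regret inequality and one observation about polytopes, both proved here.
(ii) Their linear rate for the regularized game follows from the same inequality in one line (Theorem~\ref{thm:fixed}).
(iii) We give a short proof of the \texttt{Reg-CFR} results in their \S5.2 (Theorem~\ref{thm:cfr}). This part keeps their outline and removes most of the auxiliary estimates. It is not needed for (i) or (ii).

\paragraph{Technical challenges.}
A regret inequality for mirror descent contains the divergence from the comparator to the last iterate. To exploit this term, one needs a comparator against which regret is nonnegative and whose duality gap is small. The usual choice is the regularized equilibrium, which must first be shown to exist and to have both properties. We take the geometrically weighted average of the iterates. The first property is then Jensen's inequality, and the second is the regret inequality itself. This choice is the new step of the paper. Table~\ref{tab} compares our proof with the shortest earlier one we know.

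\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Step & \citet{liu} & This paper\\ \hline
One optimistic update & four lemmas, including prox stability & one lemma\\ \hline
Comparator & regularized NE (minimax theorem) & average of the iterates\\ \hline
Properties of the comparator & two further lemmas & two substitutions\\ \hline
From gap to distance & imported from \citet{wei} & checked at finitely many vertices\\ \hline
\end{tabular}
\caption{Ingredients of the two proofs of the main theorem. We do not count the refined slope estimate in the appendix of \citet{liu}, since their theorem does not depend on it.}
\label{tab}
\end{table}

\section{Related work}

\paragraph{Regularization.}
\citet{cen} obtained an $\tilde O(1/T)$ duality gap in matrix games through linear convergence to the entropy-regularized equilibrium. \citet{sokota} give a short linear-convergence proof for a non-optimistic method. Its stepsize must be proportional to the regularization weight, so it does not yield the rate studied here. \citet{jiang} treat a different optimistic update for composite problems. These linear rates all measure progress toward the regularized solution. Geometrically weighted averages appear in \citet{ns} as the output of a method for strongly monotone problems.

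\paragraph{Last-iterate convergence.}
Lemma~\ref{lem:step} is a standard computation for optimistic methods \citep{popov,rs}, with a potential like those of \citet{wei} and \citet{liu}. Lemma~\ref{lem:slope} is due to \citet{gps}, and our proof is a variant of their polyhedral argument. Comparators built from an algorithm's own iterates were used for the subgradient method by \citet{sz} and \citet{zg}. \citet{a2l} reduce last-iterate to average-iterate convergence by changing the algorithm so that it plays the average, whereas we leave the algorithm unchanged. As they point out, the theorem of \citet{liu} concerns the output strategy and not every strategy played. The same is true here.

\paragraph{Counterfactual regret minimization (CFR).}
Lemma~\ref{lem:dec} is the laminar decomposition of \citet{fks}. The local learner in \texttt{Reg-CFR}, and the idea of offsetting its stepsize terms by the movement of its iterates, come from \citet{hsieh}. For later results on the iterates of CFR, see \citet{meng} and \citet{zas}.

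\section{Preliminaries}

\paragraph{Bilinear optimization problem.}
Unmarked norms are Euclidean. In sequence form the game is $\min_{x\in\mathcal X}\max_{y\in\mathcal Y}x^\top Ay$, where $A\in[-1,1]^{M\times N}$ and $\mathcal X,\mathcal Y$ are polytopes. Let $P=M+N$, $z=(x,y)\in\cZ=\mathcal X\times\mathcal Y$ and $F(z)=(Ay,-A^\top x)$. As in \citet{liu}, $A$ is scaled so that $\|F(z)\|_\infty\le1$ on $\cZ$. The map $F$ is linear, and for all $u,z\in\mathbb R^P$,
\[
\ip{F(u)}{z}=-\ip{F(z)}{u},\qquad \|F(u)\|\le\sqrt{MN}\,\|u\|\le\tfrac P2\|u\|.
\]

\paragraph{Treeplex and dilated regularizer.}
The coordinates are partitioned into the action sets $\Omega_h$ of the information sets $h$, and $\sigma(h)$ is the parent coordinate of $h$. We set $z[\sigma(h)]=1$ if $h$ is a root. A point of $\cZ$ is given by distributions $q_h$ in the simplices $\Delta_h$ over $\Omega_h$, through $z[i]=z[\sigma(h)]\,q_h[i]$ for $i\in\Omega_h$. Given weights $\alpha_h>0$ and a base regularizer $\varphi$ (negative entropy or $\frac12\|\cdot\|^2$), the dilated regularizer of \citet{hoda} is
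\[
\psi(z)=\sum_h\alpha_h\,z[\sigma(h)]\,\varphi(q_h).
\]
The weights are chosen so that $\psi$ is $1$-strongly convex. Its Bregman divergence $D(z,u)=\psi(z)-\psi(u)-\ip{\nabla\psi(u)}{z-u}$ therefore satisfies $D(z,u)\ge\frac12\|z-u\|^2$. If $f=c\psi+\text{affine}$ with $c>0$, and $m$ minimizes $f$ over $\cZ$, then first-order optimality gives
\begin{equation}\label{eq:prox}
f(z)\ge f(m)+c\,D(z,m)\qquad\text{for all }z\in\cZ.
\end{equation}
The same holds for $\varphi$ and its divergence $D_\varphi$ on a closed convex subset of a simplex. Section~\ref{sec:domd} applies to any continuous $1$-strongly convex $\psi$ that is differentiable at the iterates. Appendix~\ref{app:details} also covers the boundary points at which the dilated Euclidean regularizer is not differentiable.

\paragraph{Finding NE and regret minimization.}
The duality gap is
\[
\Gap(u)=\max_{z\in\cZ}\ip{F(u)}{u-z}=\max_{z\in\cZ}\ip{F(z)}{u}.
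\]
It is convex, nonnegative and $\sqrt P$-Lipschitz, and its zero set is the NE set $\cZ^*$. For a weight $\tau\in[0,1]$, the regularized game has payoff $x^\top Ay+\tau\psi(x)-\tau\psi(y)$. When $u$ is played, the joint loss is $\ip{F(u)}{\cdot}+\tau\psi$, so the regret against $z$ is
\[
r(u,z)=\ip{F(z)}{u}+\tau\psi(u)-\tau\psi(z).
\]
This function is convex in $u$, and $r(u,z)=-r(z,u)$. In particular $r(u,u)=0$. A point $z^*_\tau$ is an NE of the regularized game exactly when $r(u,z^*_\tau)\ge0$ for all $u$.

\section{Regularized Dilated Optimistic Mirror Descent (\texttt{Reg-DOMD})}\label{sec:domd}

\subsection{A fixed regularization weight}

Starting from the uniform strategy $z_0=\hat z_1$, \texttt{Reg-DOMD} computes
\begin{equation}\label{eq:domd}
\begin{aligned}
z_t&=\argmin_{z\in\cZ}\ \eta\ip{F(z_{t-1})+\tau\nabla\psi(\hat z_t)}{z}+D(z,\hat z_t),\\
\hat z_{t+1}&=\argmin_{z\in\cZ}\ \eta\ip{F(z_t)+\tau\nabla\psi(\hat z_t)}{z}+D(z,\hat z_t).
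\end{aligned}
\end{equation}
Throughout this section $0<\eta\le\frac1{2P}$ and $0<\tau\le1$. Put $\theta=1-\eta\tau\ge\frac12$. Let $B$ be an upper bound on $D(z,\hat z_1)$ and on $\psi(z)-\psi(z')$ over all $z,z'\in\cZ$.

\begin{theorem}\label{thm:fixed}
For every $T\ge1$,
\[
\Gap(\hat z_{T+1})\le\frac{\tau B}{1-\theta^T}+\sqrt{2PB\,\theta^T}.
\]
Moreover, the NE $z_\tau^*$ of the regularized game satisfies $D(z^*_\tau,\hat z_{T+1})\le\theta^TD(z^*_\tau,\hat z_1)$.
\end{theorem}

The second claim is Theorem 4.1 of \citet{liu} and is not used below. Both claims come from the following inequality, proved in Appendix~\ref{app:step}.

\begin{lemma}\label{lem:step}
Let $\Theta_t(z)=D(z,\hat z_t)+\frac14\|\hat z_t-z_{t-1}\|^2$. For all $z\in\cZ$ and $t\ge1$,
\[
\Theta_{t+1}(z)+\eta\,r(z_t,z)\le\theta\,\Theta_t(z).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $\bar z$ be the average of $z_1,\dots,z_T$ with weights $\eta\theta^{T-t}$, whose total is $w=(1-\theta^T)/\tau$. Unroll Lemma~\ref{lem:step} and use the convexity of $r(\cdot,z)$ to get
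\begin{equation}\label{eq:key}
D(z,\hat z_{T+1})+w\,r(\bar z,z)\le\theta^TD(z,\hat z_1)\qquad\text{for all }z\in\cZ.
\end{equation}
\emph{The last iterate is close to the average.} Take $z=\bar z$. Since $r(\bar z,\bar z)=0$,
\[
\tfrac12\|\bar z-\hat z_{T+1}\|^2\le\theta^TB.
\]
\emph{The average has a small gap.} Drop the first term of \eqref{eq:key}. For every $z$,
\[
w\ip{F(z)}{\bar z}\le\theta^TB+w\tau B=B,
\]
so $\Gap(\bar z)\le B/w$. The first claim follows because $\Gap$ is $\sqrt P$-Lipschitz. For the second, take $z=z^*_\tau$ in \eqref{eq:key}.
\end{proof}

\subsection{From a fixed weight to the original game}

The shrinking algorithm of \citet{liu} fixes $\eta$ and $\tau_0\in(0,1]$. Episode $k=0,1,\dots$ runs \eqref{eq:domd} from scratch for $T_k$ iterations with weight $\tau_k=2^{-k}\tau_0$, where
\begin{equation}\label{eq:sched}
T_k=\tilde\Theta(1/\tau_k)\qquad\text{and}\qquad(1-\eta\tau_k)^{T_k}=O(\tau_k^2).
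\end{equation}
The output $\tilde z_t$ at iteration $t$ is the final iterate $\hat z_{T_k+1}$ of the last completed episode. It is the uniform strategy if no episode is complete.

\begin{theorem}[Main theorem]\label{thm:main}
For every game, whether or not its NE is unique,
\[
\Gap(\tilde z_t)=\tilde O(1/t)\qquad\text{and}\qquad\dist(\tilde z_t,\cZ^*)=\tilde O(1/t).
\]
\end{theorem}

The distance bound uses the following lemma, proved in Appendix~\ref{app:slope}.

\begin{lemma}\label{lem:slope}
There is a constant $C$, depending only on the game, such that $\dist(z,\cZ^*)\le C\Gap(z)$ for all $z\in\cZ$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be the last episode completed by iteration $t$. Theorem~\ref{thm:fixed} and \eqref{eq:sched} give $\Gap(\tilde z_t)=O(\tau_k)$. Also $T_k\le t\le T_0+\dots+T_{k+1}$, and both ends are $\tilde\Theta(1/\tau_k)$. Hence $\tau_k=\tilde O(1/t)$. Lemma~\ref{lem:slope} gives the second claim.
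\end{proof}

\begin{remark}[Explicit constants]
Take $T_k=\lceil 2\log(2/\tau_k)/(\eta\tau_k)\rceil$. Then $(1-\eta\tau_k)^{T_k}\le\tau_k^2/4$ and $4/\tau_k\le t\le12\log(4/\tau_k)/(\eta\tau_k)$. Thus, for all $t\ge T_0$,
\[
\Gap(\tilde z_t)\le12\,\bigl(2B+\sqrt{PB}\bigr)\,\frac{\log t}{\eta t}.
\]
By \eqref{eq:dil} below, one may take $B=\|\alpha\|_1\max_h\log|\Omega_h|$ for entropy and $B=\|\alpha\|_1$ in the Euclidean case. For $\|\alpha\|_\infty\ge1$ the factor in parentheses is $\tilde O(P\|\alpha\|_\infty)$, the size dependence reported by \citet{liu}.
\end{remark}

\section{Regularized Counterfactual Regret Minimization (\texttt{Reg-CFR})}\label{sec:cfr}

Fix a loss vector $g\in\mathbb R^P$ and a strategy $z'$ with local distributions $q'_h$. Working from the leaves up, define
\[
V^h[i]=g[i]+\sum_{h':\,\sigma(h')=i}W^{h'}\quad(i\in\Omega_h),\qquad
l^h(p)=\ip{V^h}{p}+\tau\alpha_h\varphi(p),\qquad W^h=l^h(q'_h).
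\]

\begin{lemma}\label{lem:dec}
Let $\ell=\ip{g}{\cdot}+\tau\psi$. For every $z\in\cZ$ with local distributions $q_h$,
\[
\ell(z')-\ell(z)=\sum_hz[\sigma(h)]\bigl(l^h(q'_h)-l^h(q_h)\bigr).
\]
\end{lemma}

The proof is in Appendix~\ref{app:dec}. We also use the following formula for a dilated regularizer, explained in Appendix~\ref{app:details}:
\begin{equation}\label{eq:dil}
D(z,z')=\sum_h\alpha_h\,z[\sigma(h)]\,D_\varphi(q_h,q'_h).
\end{equation}

\subsection{Perturbed games and the update rule}

For $0\le\gamma\le1/\max_h|\Omega_h|$, let $\Delta_h^\gamma$ consist of the distributions in $\Delta_h$ whose entries are all at least $\gamma$. Let $\cZ^\gamma$ be the corresponding set of strategies, and $\Gap^\gamma$ the duality gap over $\cZ^\gamma$. For $\tau>0$, let $z^{\gamma,*}_\tau$ be the NE of the regularized game on $\cZ^\gamma$.

The base regularizer $\varphi$ is now Euclidean. Write $V_t^h$ and $l_t^h$ for the quantities above with $z'=z_{t+1/2}$ and $g=F(z_{t+1/2})$. Given $\kappa\ge1$, set
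\[
\delta_t^h=\|V_t^h-V_{t-1}^h\|^2,\qquad\lambda_t^h=\Bigl(\kappa+\sum_{s=1}^{t-1}\delta_s^h\Bigr)^{1/2}.
\]
We allow any starting points $q_{1/2,h},q_{1,h}\in\Delta^\gamma_h$. At each information set, with the index $h$ suppressed, \texttt{Reg-CFR} computes
\begin{align*}
q_{t+1/2}&=\argmin_{p\in\Delta^\gamma}\ \ip{V_{t-1}+\tau\alpha_h\nabla\varphi(q_t)}{p}+\lambda_tD_\varphi(p,q_t),\\
q_{t+1}&=\argmin_{p\in\Delta^\gamma}\ \ip{V_t+\tau\alpha_h\nabla\varphi(q_t)}{p}+\lambda_tD_\varphi(p,q_t)+(\lambda_{t+1}-\lambda_t)D_\varphi(p,q_1).
\end{align*}
The sequence forms of these strategies are $z_{t+1/2}$ and $z_{t+1}$.

\subsection{Convergence guarantees}

Here $O(\cdot)$ hides constants that depend only on the game and on $\alpha$.

\begin{theorem}\label{thm:cfr}
Let $\tau\in[0,1]$ and $\bar z_T=\frac1T\sum_{t=1}^Tz_{t+1/2}$. For every $z\in\cZ^\gamma$,
\begin{equation}\label{eq:cfr}
T\,r(\bar z_T,z)+\tau\sum_{t=1}^TD(z,z_t)\le C_\gamma,
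\end{equation}
where
\begin{itemize}
\item $C_\gamma=O(\sqrt\kappa+\gamma^{-P})$, independently of $T$, if $\gamma>0$ and $\tau\le1/(2\|\alpha\|_\infty)$;
\item $C_0=O(T^{1/4})$ if $\gamma=0$ and $\kappa=\sqrt T$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:cfr}. The guarantees in \S5.2 of \citet{liu} follow by substitution.

\begin{corollary}
In the two cases of Theorem~\ref{thm:cfr}:
\begin{enumerate}
\item[(a)] The regularized gap $\max_{z\in\cZ^\gamma}r(\bar z_T,z)$ is at most $C_\gamma/T$. The rate is $1/T$ for $\gamma>0$ and $T^{-3/4}$ for $\gamma=0$.
\item[(b)] If $\tau>0$, then $\sum_{t\le T}D(z^{\gamma,*}_\tau,z_t)\le C_\gamma/\tau$. Hence $D(z^{\gamma,*}_\tau,z_t)\to0$ for $\gamma>0$, and the best iterate has divergence $O(T^{-3/4}/\tau)$ for $\gamma=0$.
\item[(c)] If $\gamma>0$ and $\tau>0$, then $\limsup_t\Gap^\gamma(z_t)\le\tau B$. If $\gamma=0$ and $\tau=T^{-1/4}$, then $\min_{t\le T}\Gap(z_t)=O(T^{-1/4})$.
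\end{enumerate}
\end{corollary}

\begin{proof}
For (a), drop the sum in \eqref{eq:cfr}. For (b), take $z=z^{\gamma,*}_\tau$. Since $r(z^{\gamma,*}_\tau,z)\le0$ on $\cZ^\gamma$, we have $\Gap^\gamma(z^{\gamma,*}_\tau)\le\tau B$. Thus $\Gap^\gamma(z_t)\le\tau B+(2P\,D(z^{\gamma,*}_\tau,z_t))^{1/2}$, and (c) follows from (b).
\end{proof}

\section{Conclusions and Future Work}

The last-iterate theorem for \texttt{Reg-DOMD} follows from one discounted regret inequality, read first at the average of the iterates and then at an arbitrary comparator. The argument bounds the gap at the end of each episode. It leaves open whether some schedule of weights gives the same rate for every strategy played.

\appendix

\section{Proof of Lemma~\ref{lem:step}}\label{app:step}

Up to a constant, $\ip{\nabla\psi(\hat z_t)}{z}=\psi(z)-D(z,\hat z_t)$. So $\hat z_{t+1}$ minimizes
\[
f=\eta\bigl(\ip{F(z_t)}{\cdot}+\tau\psi\bigr)+\theta D(\cdot,\hat z_t),
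\]
and $z_t$ minimizes $f-\ip{e}{\cdot}$, where $e=\eta F(z_t-z_{t-1})$. Both objectives are $\psi$ plus an affine function. Two applications of \eqref{eq:prox} give
\[
f(z)-D(z,\hat z_{t+1})\ \ge\ f(\hat z_{t+1})\ \ge\ f(z_t)+D(\hat z_{t+1},z_t)+\ip{e}{\hat z_{t+1}-z_t}.
\]
Let $a=\|z_t-\hat z_t\|$, $b=\|\hat z_t-z_{t-1}\|$ and $b'=\|\hat z_{t+1}-z_t\|$. Then $\|e\|\le(a+b)/4$, because $\eta P/2\le\frac14$. Expanding $f$ and using $\theta\ge\frac12$,
\begin{align*}
\theta D(z,\hat z_t)-D(z,\hat z_{t+1})-\eta\,r(z_t,z)
&\ge\theta D(z_t,\hat z_t)+D(\hat z_{t+1},z_t)+\ip{e}{\hat z_{t+1}-z_t}\\
&\ge\tfrac14a^2+\tfrac12b'^2-\tfrac14(a+b)b'\ \ge\ \tfrac14b'^2-\tfrac\theta4b^2.
\end{align*}
The last step uses $(a+b)b'\le\frac12(a^2+b^2)+b'^2$. \qed

\section{Proof of Lemma~\ref{lem:slope}}\label{app:slope}

The convex set $\cZ^*$ is nonempty, since $\Gap$ has infimum $0$ on the compact set $\cZ$ by Theorem~\ref{thm:fixed}. We have $\Gap(z)=\max_v\ip{F(v)}{z}$, where $v$ ranges over the vertices of $\cZ$. Hence $\cZ$ is a finite union of polytopes on each of which $\Gap$ is linear. Choose $C$ so that $\dist(z,\cZ^*)\le C\Gap(z)$ at the finitely many vertices of these polytopes. This is possible because the left side vanishes whenever $\Gap$ does. On each polytope, $\dist(\cdot,\cZ^*)-C\Gap$ is convex and nonpositive at the vertices, so it is nonpositive throughout. \qed

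\section{Proof of Lemma~\ref{lem:dec}}\label{app:dec}

Expanding the definition of $l^h$ gives
\[
\sum_hz[\sigma(h)]\,l^h(q_h)=\ell(z)+\sum_{h\text{ not a root}}z[\sigma(h)]\,W^h.
\]
Therefore $\sum_hz[\sigma(h)]\bigl(l^h(q_h)-W^h\bigr)=\ell(z)-\sum_{h\text{ a root}}W^h$. The left side vanishes for $q=q'$, so the last sum equals $\ell(z')$. \qed

\section{Proof of Theorem~\ref{thm:cfr}}\label{app:cfr}

We may assume $\tau\|\alpha\|_\infty\le\sqrt\kappa/2$. This holds in the first case. In the second it fails only when $T=O(1)$, and then \eqref{eq:cfr} is trivial.

Each $V_t^h$ is a fixed polynomial in $\tau$ and in the profile $(q_{t+1/2,h'})_{h'}$, which ranges over a compact convex set. It is therefore bounded and Lipschitz in the profile:
\begin{equation}\label{eq:lip}
\delta_t^h=O\Bigl(\sum_{h'}\|q_{t+1/2,h'}-q_{t-1/2,h'}\|^2\Bigr)=O(1).
\end{equation}

\paragraph{One step.}
Fix $h$ and suppress it. Let $\beta=\tau\alpha_h\le\lambda_t/2$ and $\mu_t=\lambda_{t+1}-\lambda_t=\delta_t/(\lambda_t+\lambda_{t+1})$. Since $\delta_t=O(1)$ and $\lambda_t\ge1$, we have $\lambda_{t+1}=O(\lambda_t)$. It follows that $\delta_t/\lambda_t=O(\mu_t)$ and $\mu_t=O(1/\lambda_t)$.

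Put $f=l_t+(\lambda_t-\beta)D_\varphi(\cdot,q_t)$, which is $\lambda_t\varphi$ plus an affine function, and put $e=V_t-V_{t-1}$. Then $q_{t+1}$ minimizes $f+\mu_tD_\varphi(\cdot,q_1)$, and $q_{t+1/2}$ minimizes $f-\ip{e}{\cdot}$. By \eqref{eq:prox}, for every $p\in\Delta^\gamma$,
\begin{align*}
f(p)+\mu_tD_\varphi(p,q_1)-\lambda_{t+1}D_\varphi(p,q_{t+1})&\ge f(q_{t+1})\\
&\ge f(q_{t+1/2})+\lambda_tD_\varphi(q_{t+1},q_{t+1/2})+\ip{e}{q_{t+1}-q_{t+1/2}}.
\end{align*}
The inner product is at least $-\delta_t/\lambda_t-\frac{\lambda_t}4\|q_{t+1}-q_{t+1/2}\|^2$, and $D_\varphi(p,q_1)=O(1)$. Let $m_t=\|q_{t+1/2}-q_t\|^2+\|q_{t+1}-q_{t+1/2}\|^2$. Expanding $f$ and using $D_\varphi(p,p')\ge\frac12\|p-p'\|^2$, we obtain
\begin{equation}\label{eq:local}
l_t(q_{t+1/2})-l_t(p)+\beta D_\varphi(p,q_t)+\tfrac14\lambda_tm_t\le\lambda_tD_\varphi(p,q_t)-\lambda_{t+1}D_\varphi(p,q_{t+1})+O(\mu_t).
\end{equation}

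\paragraph{Summation.}
Let $S=\sum_h\sum_{t\le T}m_t^h$. By \eqref{eq:lip} and the triangle inequality, $\sum_{t\le T}\delta_t^h=O(1+S)$. Summed over $t\le T$, the right side of \eqref{eq:local} is therefore at most $O(\lambda_{T+1})=O(\sqrt{\kappa+S})$.

Given $z\in\cZ^\gamma$, take $p$ to be its local distribution at $h$. Multiply by $z[\sigma(h)]\in[\gamma^P,1]$ and sum over $h$. By Lemma~\ref{lem:dec}, formula \eqref{eq:dil}, the convexity of $r(\cdot,z)$ and $\lambda_t\ge1$,
\[
T\,r(\bar z_T,z)+\tau\sum_{t=1}^TD(z,z_t)\le K\sqrt{\kappa+S}-\tfrac14\gamma^PS,\qquad K=O(1).
\]

\paragraph{Perturbed games.}
If $\gamma>0$, the right side is at most $K\sqrt\kappa+K^2\gamma^{-P}$ for every $S\ge0$.

\paragraph{Non-perturbed games.}
Take $p=q_t$ in \eqref{eq:local}. Since $l_t$ is $O(1)$-Lipschitz, this gives $\lambda_tm_t=O(\sqrt{m_t}+1/\lambda_t)$. Thus $s=\lambda_t\sqrt{m_t}$ satisfies $s^2=O(s+1)$, so $m_t=O(1/\lambda_t^2)=O(1/\kappa)$. Hence $S=O(T/\kappa)$, and $\kappa=\sqrt T$ gives $K\sqrt{\kappa+S}=O(T^{1/4})$. \qed

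\section{Details on Dilated Regularizers}\label{app:details}

Fix $z'$ and its local distributions $q'$, and let $E(z)$ be the right side of \eqref{eq:dil}. Since $z[\sigma(h)]\,q_h$ is linear in $z$, the function $\psi-E$ is affine. If every $z'[\sigma(h)]$ is positive, then $E(z)=O(\|z-z'\|^2)$ near $z'$. So $\psi-E$ is the tangent to $\psi$ at $z'$, which proves \eqref{eq:dil}. This covers entropy, whose iterates have positive coordinates.

In the Euclidean case an iterate $z'$ may have $z'[\sigma(h)]=0$, and $\nabla\psi(z')$ then needs a convention. We use the local distributions $q'$ that the algorithm computes, take \eqref{eq:dil} as the definition of $D$, and let $\nabla\psi(z')$ be the slope of $\psi-E$. The two properties of $D$ used in \S\ref{sec:domd} still hold.

First, $E$ is $1$-strongly convex and attains its minimum $0$ at $z'$, so $E(z)\ge\frac12\|z-z'\|^2$. Second, each step of \eqref{eq:domd} minimizes some $\ell=\ip{g}{\cdot}+\psi$. The minimizer $z'$ is computed from the leaves up, by letting $q'_h$ minimize the local loss $l^h$ of \S\ref{sec:cfr} with $\tau=1$. Then $l^h(q_h)-l^h(q'_h)\ge\alpha_hD_\varphi(q_h,q'_h)$ for every $h$. Lemma~\ref{lem:dec} now gives $\ell(z)\ge\ell(z')+E(z)$, which is \eqref{eq:prox}.

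\end{document}
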